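\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The Gurarii--Matsaev problem for the heat equation\\ and\\ the enclosure method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Backward uniqueness for the heat equation without boundary conditions is studied.
Gurarii and Matsaev asserted that it fails in a domain exactly when the domain carries
a nonzero harmonic function of Gaussian decay. Both implications are shown to be false
in the plane, and the equivalence is shown to be false in every dimension $n\ge2$.
In the plane, no rate of decay of a harmonic function implies the failure of backward uniqueness.

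\noindent AMS: 35K05, 35A02, 31A05, 93B05
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be an unbounded domain which is regular for the Dirichlet problem,
and let $T>0$. We are concerned with bounded continuous functions $u$ on $\Omega\times[0,T]$ such that
\begin{equation}\label{heat}
u_t=\triangle u\ \text{ in }\Omega\times]0,T[,\qquad u(\,\cdot\,,T)=0\ \text{ in }\Omega .
\end{equation}
Nothing is prescribed on $\partial\Omega$.

\medskip\noindent{\bf Problem.} Are the following two properties of $\Omega$ equivalent?

(P.1) There is a bounded solution $u\not\equiv0$ of \eqref{heat} with $T=1$.

(P.2) There is a harmonic function $w\not\equiv0$ in $\Omega$ with $w(x)=O(e^{-|x|^2})$ as $|x|\to\infty$.

\medskip
Property (P.1) says that some nonzero temperature can be driven to zero by a bounded boundary
control. The equivalence is attributed to Gurarii--Matsaev \cite{GM}, and no proof was published.
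We use the formulation in Eremenko's problem note \cite{E}. Let us recall what is known.

Escauriaza--Seregin--\v Sver\'ak \cite{ESS1,ESS2} proved that (P.1) fails for the exterior of a ball
and for a half space, even when bounded lower order terms are present. These domains do not have (P.2) either.

Escauriaza used the Appell transform to show that (P.2) implies (P.1) for cones (see \cite{E,LS}).
Hence circular cones of opening less than $90^\circ$ have (P.1). In the other direction,
Li--\v Sver\'ak \cite{LS} excluded (P.1) for openings above about $109.5^\circ$.
Wu--Wang \cite{WW} reached $99^\circ$, and R\"uland \cite{R} reached $95^\circ$ in the plane.
These three papers use Carleman estimates and allow lower order terms.
All these results are compatible with the equivalence. We know of no proof or counterexample for general domains.

Our starting point is Ikehata's {\it enclosure method} \cite{I1}, in the form which he gave
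to it for the heat equation \cite{I2}. He pairs the lateral Cauchy data of $u$ with the solutions
$e^{x\cdot\zeta-(\zeta\cdot\zeta)t}$ of the backward heat equation. The exponential rate of this
{\it indicator function} gives the time at which a source appears, and the unknown temperature at the
other end of the time interval only produces an error term. We regard the holes of a perforated plane as
sources and run this argument in the opposite direction of time. It turns the condition $u(\,\cdot\,,T)=0$
into moment conditions which hold at every single time. We then place the holes so that the
moment conditions for the heat equation and for the Laplace equation have different solvability.

The answer to the Problem is negative. More precisely:

$\bullet$ (P.2) does not imply (P.1) for $n=2$, however fast $w$ decays;

$\bullet$ (P.1) does not imply (P.2) for any $n\ge2$, even if only exponential decay of $w$ is required;

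$\bullet$ the domains have real analytic boundary.

\noindent
We do not decide whether (P.2) implies (P.1) for $n\ge3$, nor the Problem for simply connected plane domains.

Several classical devices enter the proofs. Series in the derivatives of a Gevrey function go back
to Tychonoff \cite{T}; see also Jones \cite{J}. Cancelling a field by successive generations of point
sources is reminiscent of Wolff's series \cite{Wo}. Level sets of Blaschke products serve as quadrature nodes in
Clark's theory \cite{C}. For Laplace transform and Phragm\'en--Lindel\"of arguments on a half space or
a half line, see Micu--Zuazua \cite{MZ} and Dard\'e--Ervedoza \cite{DE}.

\section{Statement of results}

We first state the moment conditions and then the two counterexamples. We identify $\R^2$ with $\mathbb C$.

\medskip\noindent{\bf 2.1. The indicator function and the moment conditions.}

Let $s_0=2$, $s_{l+1}\ge8s_l$ and $W_l=\{s_l/2\le|x|\le s_l\}$. Let $X_l\subset W_l$ be finite
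nonempty sets with $X_0=\{2\}$, and let $0<\rho_l<1$. We set
$$
\Omega=\R^2\setminus\bigcup_{l\ge0}\bigcup_{z\in X_l}\{|x-z|\le\rho_l\}
$$
and make two assumptions.

(A.1) The discs $|x-z|\le\sqrt{\rho_l}$, where $z\in X_l$ and $l\ge0$, are pairwise disjoint.

(A.2) The numbers $\eta_l=\#X_l/\log(1/\rho_l)$ satisfy $\eta_l\le\exp(-s_l^4)$.

\noindent
Then $\Omega$ is connected and contains the unit disc. The circles $|x|=2s_l$ are at
distance at least $1$ from $\partial\Omega$.

For $\nu\in\mathbb Z$ and $\lambda\in\mathbb C$ put
\begin{align*}
\varphi_\nu(x,\lambda)&=b_\nu(|x|,\lambda)e^{i\nu\arg x},\qquad
b_\nu(r,\lambda)=r^{|\nu|}\sum_{k\ge0}\frac{|\nu|!\,(-\lambda r^2/4)^k}{k!\,(|\nu|+k)!},\\
E(x,\lambda)&=\frac1{2\pi}\sum_{k\ge0}\frac{(-\lambda|x|^2/4)^k}{(k!)^2}\Big(\log|x|-\sum_{j=1}^k\frac1j\Big).
\end{align*}
These functions are entire in $\lambda$. They satisfy $(\triangle+\lambda)\varphi_\nu=0$,
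$(\triangle+\lambda)E=\delta$ and $|\varphi_\nu|\le|x|^{|\nu|}e^{|x|\sqrt{|\lambda|}}$.
For $\lambda\ne0$, the function $e^{\lambda t}\varphi_\nu$ is a superposition of the waves
$e^{x\cdot\zeta-(\zeta\cdot\zeta)t}$ with $\zeta\cdot\zeta=-\lambda$.
We denote by $\mathcal P$ the linear span of all $\lambda^k\varphi_\nu$ with $k\ge0$.

For $a>0$ and a function $f$ of $\lambda$ let
$$
\|f\|_a=\sup_{|\lambda|\ge1}e^{-a|\lambda|^{3/4}}|f(\lambda)|.
$$
The size of a function $\varphi(x,\lambda)$ on the holes is measured by $q(\varphi)=\sum_lq_l(\varphi)$, where
$$
q_l(\varphi)=\sum_{z\in X_l}\Big(\frac{\|\varphi(z)\|_1}{\log(1/\rho_l)}
+\rho_l\sup_{|x-z|\le2\rho_l}\|\nabla\varphi(x)\|_1\Big).
$$
Clearly
\begin{equation}\label{ql}
q_l(\varphi)\le2\eta_l\sup_{{\rm dist}(x,X_l)\le2\rho_l}\big(\|\varphi(x)\|_1+\|\nabla\varphi(x)\|_1\big).
\end{equation}
For two functions of $x$ we write
$$
[w,\varphi]=\sum_l\sum_{z\in X_l}\int_{|x-z|=2\rho_l}(\varphi\,\partial_rw-w\,\partial_r\varphi)\,dS,
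\qquad r=|x-z|.
$$
Let $u$ solve the heat equation in $\Omega\times[0,\infty[$ and satisfy, for some $K$,
\begin{equation}\label{gev}
u=0\ \text{ for }t\ge T,\qquad|\partial_t^ku|\le K^{k+1}(k!)^{5/4}\ \text{ for all }k\ge0 .
\end{equation}

\noindent{\bf Definition 2.1.} Fix $0\le\beta\in C_0^\infty(]0,1[)$, $\beta\not\equiv0$.
For $\varphi=\sum_{k\ge0}\varphi^{(k)}(x)\lambda^k$, entire in $\lambda$, the {\it indicator function} is
$$
I_\varphi(\tau)=\int_0^T[u(\,\cdot\,,t),v(\,\cdot\,,t)]\,dt,\qquad
v(x,t)=\int\beta(\lambda-\tau)e^{\lambda t}\varphi(x,\lambda)\,d\lambda,\quad\tau\ge1,
$$
and the {\it moment} is
$$
J_\varphi(t)=\sum_{k\ge0}\big[(-\partial_t)^ku(\,\cdot\,,t),\varphi^{(k)}\big].
$$

\begin{theorem}\label{T1}
Assume {\rm(A.1), (A.2)} and \eqref{gev}. Then $|J_\varphi(t)|\le Cq(\varphi)$ with $C$ depending only on $K$.
Moreover, for $t\ge0$:

if $\varphi\in\mathcal P$, then $J_\varphi(t)=0$;

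if $\varphi=\lambda^kE(x-p,\lambda)$ with $|p|<1$, then $J_\varphi(t)=(-\partial_t)^ku(p,t)$.
\end{theorem}

\noindent{\bf 2.2. Independence of the two properties.}

Let $\psi:[0,\infty[\,\to\,]0,1]$ be an arbitrary decreasing function.

\begin{theorem}\label{T2}
There is a domain $\Omega\subset\R^2$ satisfying {\rm(A.1), (A.2)} such that:

{\rm(i)} some harmonic function $w\not\equiv0$ satisfies $|w(x)|\le C\psi(|x|)$ in $\Omega$;

{\rm(ii)} for every $T>0$, every bounded solution of \eqref{heat} vanishes identically.
\end{theorem}

\begin{theorem}\label{T3}
Let $T>0$. There is a domain $\Omega\subset\R^2$ satisfying {\rm(A.1), (A.2)} such that:

{\rm(i)} some solution $u\not\equiv0$ of \eqref{heat} satisfies $|u(x,t)|\le C\psi(|x|)$;

{\rm(ii)} a harmonic function in $\Omega$ which is $O(|x|^{-j})$ at infinity for every $j$ vanishes identically.

\noindent
For $n\ge3$, problem \eqref{heat} has a nonzero bounded solution in $\Omega\times\R^{n-2}$, and no nonzero
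harmonic function in that domain is $O(e^{-c|x|})$ at infinity with $c>0$.
\end{theorem}

\section{Proof of Theorem 2.1}

\noindent{\bf 3.1. The contribution of one hole.}

A small hole acts almost as a point source, and the strength of this source is limited by its radius.

\begin{lemma}\label{hole}
Let $z\in X_l$, $\rho=\rho_l$, and suppose $|w|+|\triangle w|\le K$ for $3\rho/2\le|x-z|\le\sqrt\rho$. Then
$$
\Big|\int_{|x-z|=2\rho}(\varphi\,\partial_rw-w\,\partial_r\varphi)\,dS\Big|
\le CK\Big(\frac{|\varphi(z)|}{\log(1/\rho)}+\rho\sup_{|x-z|\le2\rho}|\nabla\varphi|\Big)
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $F$ be the integral of $\partial_rw$ over $|x-z|=2\rho$, and let $\overline w(r)$ be the mean of $w$
over $|x-z|=r$. Then $2\pi r\overline w'(r)=F+O(Kr^2)$. Integrating $\overline w'$ from $2\rho$ to $\sqrt\rho$
gives $|F|\le CK/\log(1/\rho)$. By the interior gradient estimate, $|\nabla w|\le CK/\rho$ on $|x-z|=2\rho$.
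So the integral in the lemma differs from $F\varphi(z)$ by at most $CK\rho\sup|\nabla\varphi|$.
\end{proof}

Let $f=\sum_kf^{(k)}\lambda^k$ be holomorphic for $\lambda\ne0$. Cauchy's inequality on the circles of radius
$\max(1,k^{4/3})$ and $1$ gives
\begin{equation}\label{cauchy}
|f^{(k)}|\le e^{k+1}(k!)^{-4/3}\|f\|_1,\qquad|f^{(-k)}|\le e\|f\|_1\qquad(k\ge0).
\end{equation}
Put $\ell_{k,j}(t)=[(-\partial_t)^ju(\,\cdot\,,t),\varphi^{(k)}]$. Lemma \ref{hole}, \eqref{gev} and \eqref{cauchy} show that
\begin{equation}\label{lkj}
|\ell_{k,j}(t)|\le C^{k+j+1}(k!)^{-4/3}(j!)^{5/4}q(\varphi).
\end{equation}
As $J_\varphi=\sum_k\ell_{k,k}$, the first assertion of the theorem follows.

\medskip\noindent{\bf 3.2. Two estimates of the indicator function.}

Multiplying $\varphi$ by $\lambda$ amounts to replacing $u$ by $-u_t$, which again satisfies \eqref{gev}
with another $K$. So it is enough to treat $\varphi=\varphi_\nu$ and $\varphi=E(x-p,\lambda)$.
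Put $g=0$ in the first case and $g(t)=u(p,t)$ in the second.
In both cases $\|\varphi(x)\|_1+\|\nabla\varphi(x)\|_1\le Ce^{C|x|^3}$ for $|x|\ge3/2$.
Hence $q(\varphi)<\infty$ by \eqref{ql} and (A.2).

For $\lambda>0$ we have $b_\nu=|\nu|!\,(2/\sqrt\lambda)^{|\nu|}J_{|\nu|}(\sqrt\lambda\,r)$ and
$$
E=\tfrac14Y_0(\sqrt\lambda\,|x|)-\tfrac1{2\pi}\big(\log(\sqrt\lambda/2)+\gamma\big)J_0(\sqrt\lambda\,|x|),
$$
where $J_{|\nu|},J_0,Y_0$ are Bessel functions and $\gamma$ is Euler's constant.
For $y\ge1$ a Bessel function of $y$ is a sum of $e^{\pm iy}$ times symbols of order $-1/2$ \cite{W}.
Three integrations by parts in $\lambda$ therefore give
$|v|+|\nabla v|\le C\tau^Ce^{\tau t}|x|^{-3}$ for $|x|\ge2$ and $0\le t\le T$.
Since the singularity at $p$ is logarithmic, $\|v(\,\cdot\,,0)\|_{L^1(\R^2)}\le C\tau^C$.

Let $\Omega'$ be the plane with the discs $|x-z|\le2\rho_l$ removed. Apply Green's formula to $u$ and $v$ in
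$(\Omega'\cap\{|x|<2s_l\})\times]0,T[$ and let $l\to\infty$. With $B(t)=\int\beta(s)e^{st}ds>0$ we obtain
\begin{equation}\label{I1}
I_\varphi(\tau)-\int_0^Te^{\tau t}B(t)g(t)\,dt=\int_{\Omega'}u(x,0)v(x,0)\,dx=O(\tau^C).
\end{equation}

On the other hand, integration by parts in $t$ gives
$$
\int_0^Te^{\lambda t}\ell_{k,k}\,dt=\lambda^k\int_0^Te^{\lambda t}\ell_{k,0}\,dt+\sum_{j<k}\lambda^{k-1-j}\ell_{k,j}(0).
$$
By \eqref{lkj} and $k!\ge j!\,(k-1-j)!$, the sum over $k$ of the last terms is $O(e^{C\lambda^{3/4}})$.
Sum over $k$, integrate against $\beta(\lambda-\tau)$ and use \eqref{I1}. The result is
\begin{equation}\label{I2}
\int_0^Te^{\tau t}B(t)\big(J_\varphi(t)-g(t)\big)dt=O(e^{C\tau^{3/4}}).
\end{equation}
For a continuous $f\not\equiv0$ on $[0,T]$, the classical formula for the indicator of a finite Laplace transform \cite{L} reads
$$
\limsup_{\tau\to\infty}\frac1\tau\log\Big|\int_0^Te^{\tau t}f(t)\,dt\Big|=\max{\rm supp}\,f>0 .
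$$
Thus \eqref{I2} forces $J_\varphi=g$, and Theorem \ref{T1} is proved.

\section{Proofs of Theorems 2.2 and 2.3}

The domains are built from thin layers of holes. In a layer of the first kind, point sources can cancel a harmonic
field to a higher order than a solution of the Helmholtz equation. In a layer of the second kind the opposite happens.

In this section, when $f$ depends on $\lambda$, the statement $f=O(\epsilon)$ means that
$\|f\|_a\le C_a\epsilon$ for every $a>0$. Such estimates can be multiplied, since
$\|fg\|_a\le\|f\|_{a/2}\|g\|_{a/2}$.

\medskip\noindent{\bf 4.1. Asymptotic behaviour of the modes in a thin layer.}

The positive zeros $j_1,j_2,\dots$ of the Bessel function of order $|\nu|$ exceed $|\nu|$ and satisfy
$\sum j_k^{-2}=1/(4|\nu|+4)$. Also $b_\nu=r^{|\nu|}\prod_k(1-\lambda r^2/j_k^2)$; see \cite[Chapter XV]{W}.
Hence, for $0<r\le R$ and $|\lambda|R^2\le\nu^2/2$, $\nu\ne0$,
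\begin{equation}\label{ratio}
\frac{b_\nu(r,\lambda)}{b_\nu(R,\lambda)}
=\Big(\frac rR\Big)^{|\nu|}\exp\Big\{\frac{\lambda(R^2-r^2)}{4|\nu|+4}(1+\vartheta)\Big\},
\qquad|\vartheta|\le\frac{2|\lambda|R^2}{\nu^2}.
\end{equation}

Let $\ZZ$ be a finite set of points $Z=e^{\xi+i\theta}$ with $\xi\le0$. For a large integer $M$ put
$$
X(M)=\{z\,|\,z^M\in\ZZ\}.
$$
For an integer $m$ write $\kappa=m/M$ and $\mu=\lambda/M^2$; both will be small.
If $\varphi=\sum_\nu f_\nu(|x|)e^{i\nu\arg x}$, then
\begin{equation}\label{alias}
(\Sigma_m\varphi)(Z):=\frac1M\sum_{z^M=Z}\varphi(z)e^{-im\arg z}=\sum_{s\in\mathbb Z}f_{m+sM}(e^{\xi/M})e^{is\theta}.
\end{equation}
Suppose that $(\triangle+\lambda)\varphi=0$ near the closed unit disc. The term of index $s\ne0$ in \eqref{alias} is then
$f_{m+sM}(1)c_s(Z)$, where
$$
c_s(Z)=e^{is\theta}\,\frac{b_{m+sM}(e^{\xi/M},\lambda)}{b_{m+sM}(1,\lambda)}.
$$
The term of index $0$ is $f_m(1)d_0(\xi)+M^{-1}f_m'(1)d_1(\xi)$. Here $d_0,d_1$ solve
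$d''=(\kappa^2-\mu e^{2\xi/M})d$ with Cauchy data $(1,0)$ and $(0,1)$ at $\xi=0$.
We regard $c_s,d_0,d_1$ as column vectors indexed by $\ZZ$. At $\lambda=0$,
\begin{equation}\label{zero}
c_s=e^{\kappa\xi}Z^s,\quad c_{-s}=e^{-\kappa\xi}\overline Z^s\quad(s>0),\qquad d_0\pm\kappa d_1=e^{\pm\kappa\xi}.
\end{equation}
Write $Dc=(c-c|_{\lambda=0})/\mu$. Let $(1/M,\kappa,\mu)\to0$. By \eqref{ratio} and the differential equation,
$d_0\to1$, $d_1\to\xi$, the vector $Dd_1$ stays bounded, and
\begin{equation}\label{first}
Dc_s\to-\frac{\xi Z^s}{2s},\quad Dc_{-s}\to-\frac{\xi\overline Z^s}{2s}\quad(s>0),\qquad Dd_0\to-\frac{\xi^2}2 .
\end{equation}

\medskip\noindent{\bf 4.2. Two determinants which vanish only at $\lambda=0$.}

We use the two sets
\begin{align*}
\ZZ_2&=\Big\{\frac16,\ \frac{3+i\sqrt7}4,\ \frac{3-i\sqrt7}4,\ \frac{-2+i\sqrt5}3\Big\},\\
\ZZ_4&=\{2Z^3=1\}\cup\{Z^4(2Z^3-1)=2-Z^3\}.
\end{align*}
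The last equation sets a Blaschke product of degree $7$ equal to $1$. It thus has seven distinct roots,
all on the unit circle. For $\ZZ_2$, let $\mathcal N$ be the $4\times4$ matrix with columns $c_{\pm1},c_{\pm2}$.
For $\ZZ_4$, let $\mathcal N$ be the $10\times10$ matrix with columns $d_0,d_1,c_{\pm1},\dots,c_{\pm4}$.

\begin{lemma}\label{det}
There is $\ep\in\,]0,1/10[$ such that the following holds for $M\ge1/\ep$ and $|m|\le\ep M$.
For both sets, $\lambda\mathcal N^{-1}$ extends holomorphically to $|\lambda|\le\ep M^2$ and has norm at most $CM^2$ there.
For $\ZZ_2$ and $\lambda=0$, there is a linear functional of norm at most $C$ which annihilates
$c_{\pm1},c_{\pm2}$ and equals $1$ on $e^{|\kappa|\xi}$.
\end{lemma}

\begin{proof}
Consider $\ZZ_2$. Its three unimodular points satisfy ${\rm Re}(Z^2-Z/6)=0$. By \eqref{zero}, the vector
$$
g=c_2+c_{-2}-(c_1+c_{-1})/6
$$
therefore vanishes at $\lambda=0$ for every $\kappa$. By \eqref{first}, $g/\mu$ tends to $0$ at the unimodular points
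and to $\xi/72\ne0$ at $Z=1/6$. The limits of $c_1,c_{-1},c_2-c_{-2}$ span the functions
$$
a_1{\rm Re}\,Z+(a_2+a_3{\rm Re}\,Z)\,{\rm Im}\,Z .
$$
If such a function vanishes at the three unimodular points, then $a_1=0$ and
$a_2+3a_3/4=a_2-2a_3/3=0$, so it is zero. Hence $(c_1,c_{-1},c_2-c_{-2},g/\mu)$ has an invertible limit.
It follows that $\mu\mathcal N^{-1}$ is holomorphic and bounded.

No function of the above form equals $1$ on $\ZZ_2$: the conjugate pair would give $a_1=4/3$, and the point $1/6$
would give $a_1=6$. So $(e^{|\kappa|\xi},c_1,c_{-1},c_2-c_{-2})$ is boundedly invertible for $\lambda=0$ and small $\kappa$.
Since $g=0$ there, the first row of the inverse is the required functional.

For $\ZZ_4$ put
$$
g_\pm=d_0\pm\kappa d_1-2c_{\pm3}-c_{\mp1}+2c_{\mp4}.
$$
At $\lambda=0$,
\begin{equation}\label{null}
g_+=e^{\kappa\xi}(1-2Z^3)-e^{-\kappa\xi}\,\overline Z(1-2\overline Z^3)=0\quad\text{on }\ZZ_4 .
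\end{equation}
Conjugating and changing the sign of $\kappa$, we see that $g_-=0$ as well.
By \eqref{first}, $g_+/\mu$ tends to $0$ at the seven unimodular points, and to
$\xi(-\xi/2+1/6+3\overline Z/8)$ at the three roots of $2Z^3=1$. The limit of $g_-/\mu$ is the conjugate vector.

Replace the columns $c_{\pm4}$ of $\mathcal N$ by $g_\pm/\mu$. The limit matrix is block triangular.
On the unimodular points, $d_0,c_{\pm1},c_{\pm2},c_{\pm3}$ give the invertible matrix $(Z^s)_{|s|\le3}$,
while $d_1,g_\pm/\mu$ give zero. On the other three points $\xi$ is a nonzero constant, and the limits of
$d_1,g_\pm/\mu$ span the independent vectors $1,Z,\overline Z$. So the limit is invertible, and again
$\mu\mathcal N^{-1}$ is holomorphic and bounded.
\end{proof}

We need coefficients which are defined for all large $\lambda$. Suppose that $f$ is holomorphic and
$|f|\le CM^3e^{C\sqrt{|\lambda|}}$ for $|\lambda|\le\ep M^2$. Let $f^\flat$ be its Taylor polynomial of degree $M$.
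Cauchy's inequality and $\max(1,y)^M\le e^{2M\sqrt y}$ give, for large $M$ and with a new $C$,
\begin{equation}\label{flat}
|f-f^\flat|\le e^{CM}M^{-M/2}\ \ (|\lambda|\le M^{3/2}),\qquad
|f^\flat|\le e^{CM+C\sqrt{|\lambda|}}\ \ (\lambda\in\mathbb C).
\end{equation}
For $|\lambda|\ge M^{3/2}$ we have $|\lambda|^{3/4}\ge M^{9/8}$. A function bounded by $e^{CM+C\sqrt{|\lambda|}}$
on this range therefore contributes less than any exponential $e^{-AM}$ to each norm $\|\cdot\|_a$.
We say that this range is {\it negligible}. In particular $f^\flat=O(M^3)$.

Fix $Q=10^7$ and $L\ge Q$ with $L^{\ep/2}\ge Q^5$. In the next two propositions $R>r\ge1$ are fixed, $M\to\infty$,
$|m|\le\ep M$, and sums over $z$ run over $rX(M)$. We write $f_m$ for the angular Fourier coefficients of $\varphi$.

\begin{proposition}\label{P2}
Let $\ZZ=\ZZ_2$ and $S=2$.

{\rm(i)} There are numbers $\alpha_{m,z}$ with $|\alpha_{m,z}|\le C/M$ such that, for $\varphi$ harmonic near $|x|\le R$,
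$$
\Big|f_m(r)-\sum_z\alpha_{m,z}\varphi(z)\Big|\le C(r/R)^{(S+0.8)M}\sup_{|x|\le R}|\varphi| .
$$

{\rm(ii)} For fixed $H\in\lambda\mathcal P$ there is $\Phi\in\mathcal P$ with $\Phi=O(e^{-M})$ on $rX(M)$ and
\begin{equation}\label{test}
|\Phi-H|+|\nabla(\Phi-H)|=O\big(e^{o(M)}\max(\sigma^{M/2},\sigma^{SM})\big)\quad\text{for }|x|\le\sigma r,
\end{equation}
uniformly in $0<\sigma\le2Q$.
\end{proposition}

\begin{proposition}\label{P4}
Let $\ZZ=\ZZ_4$ and $S=4$.

{\rm(i)} There are Laurent polynomials $\alpha_{m,z}(\lambda),\beta_{m,z}(\lambda)=O(M^3)$ and a function
$e_M(\lambda)=O((r/R)^{(S+0.8)M})$ with the following property. If $|\lambda|\ge1$ and $(\triangle+\lambda)\varphi=0$ near $|x|\le R$, then
$$
\Big|f_m(r)-\sum_z\alpha_{m,z}\varphi(z)\Big|+\Big|f_m'(r)-\sum_z\beta_{m,z}\varphi(z)\Big|
\le e_M(\lambda)\sup_{|x|\le R}|\varphi| .
$$

{\rm(ii)} Let $H=H_M$ be holomorphic polynomials in $x$ of degree $o(M)$ and of size $e^{o(M)}$ on $|x|=r$.
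There are harmonic polynomials $\Phi$ which vanish on $rX(M)$ and satisfy \eqref{test}.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P2}]
By scaling we may take $r=1$. For (i), apply the functional of Lemma \ref{det} to \eqref{alias}.
The terms with $|s|\ge3$ add up to at most $CR^{-(3-\ep)M}\sup|\varphi|$.

For (ii) it suffices to take $H=\lambda\varphi_m$ with $m$ fixed. Define $P_s$, $0<|s|\le2$, by
$$
\big(P_s\,b_{m+sM}(1,\lambda)\big)_s=-\lambda\mathcal N^{-1}\big(b_m(e^{\xi/M},\lambda)\big)_{Z\in\ZZ}.
$$
Then $H+\sum_sP_s\varphi_{m+sM}$ vanishes on $X(M)$. Lemma \ref{det} and the product formula for $b_\nu$ give
$|P_s|\le CM^2e^{C\sqrt{|\lambda|}}$ for $|\lambda|\le\ep M^2$. By \eqref{flat} and the series for $\varphi_\nu$,
the function $\Phi=H+\sum_sP_s^\flat\varphi_{m+sM}$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Again let $r=1$. For $|\lambda|\le M^{3/2}$, $|\nu|\ge\ep M$ and $y\le1$, formula \eqref{ratio} gives
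\begin{equation}\label{modes}
|f_\nu(y)|\le e^{C\sqrt M}(y/R)^{|\nu|}\sup|\varphi| .
\end{equation}
By \eqref{alias}, $\Sigma_m\varphi$ is the image under $\mathcal N$ of a vector whose first two entries are $f_m(1)$ and $f_m'(1)/M$,
up to an error of at most $Ce^{C\sqrt M}R^{-(5-\ep)M}\sup|\varphi|$.
Define the weights by the first two entries of $\lambda^{-1}(\lambda\mathcal N^{-1})^\flat\Sigma_m\varphi$,
the second multiplied by $M$. Lemma \ref{det} and \eqref{flat} give (i) for $|\lambda|\le M^{3/2}$.
The remaining range is negligible, since $|f_m'(1)|\le C|\lambda|\sup|\varphi|$.

For (ii), replace each monomial $x^m$ of $H$ by
$$
x^m-2x^{3M+m}-\overline x^{\,M-m}+2\overline x^{\,4M-m},
$$
which vanishes on $X(M)$ by \eqref{null}.
\end{proof}

The estimate \eqref{modes} also controls the partial sum $\varphi^\natural=\sum_{|m|\le\ep M}f_me^{im\arg x}$.
Let $r/R$ be fixed, and let $\varphi$ be a solution near $|x|\le R$. Then
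\begin{equation}\label{tail}
|\varphi-\varphi^\natural|\le\tilde e_M(\lambda)\sup_{|x|\le R}|\varphi|\quad\text{for }|x|\le r/L,\qquad
\tilde e_M=O(L^{-\ep M/2})=O(Q^{-5M}).
\end{equation}
In the negligible range we use $|\varphi^\natural|\le CM\sup|\varphi|$.

\medskip\noindent{\bf 4.3. Approximation on the holes.}

Fix $|p|<1$. Suppose that $X_i,\rho_i$ are given for $i\le l$ and satisfy (A.1), (A.2).

\begin{lemma}\label{runge}
{\rm(i)} Let $G=\lambda E(x-p,\lambda)$. Then $\sum_{i\le l}q_i(H-G)$ can be made arbitrarily small with $H\in\lambda\mathcal P$.

{\rm(ii)} Let $G=1/(x-p)$ and $N=\sum_{i\le l}\#X_i$. There is a holomorphic polynomial $H$ of degree less than $2N$ with
$\sum_{i\le l}q_i(H-G)\le CN8^{-2N}$ and $|H|\le(Cr)^{2N}$ on $|x|=r$, for all $r\ge2$. Here $C$ is absolute.
\end{lemma}

\begin{proof}
(i) This is the usual duality proof of Runge's theorem. Let $K$ be the union of the closed discs $|x-z|\le2\rho_i$.
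Consider the Banach space of $C^1(K)$-valued entire functions of $\lambda$ with norm
$\sup_{|\lambda|\ge1}e^{-|\lambda|^{3/4}}\|\cdot\|_{C^1(K)}$.
The series for $E$ shows that $y\mapsto\lambda E(\,\cdot-y,\lambda)$ is real analytic from the connected set
$\R^2\setminus K$ into this space.

We have $E(x-y,\lambda)=\sum_\nu e_\nu(y,\lambda)\varphi_\nu(x,\lambda)$ for $x$ near $0$, where $e_\nu$ is the Taylor coefficient of
$x^\nu$ (of $\overline x^{|\nu|}$ if $\nu<0$). Cauchy's estimate gives
$|e_\nu|\le C_y(C/|y|)^{|\nu|}e^{C_y\sqrt{|\lambda|}}$. Thus for large $|y|$ the expansion converges in our space.
Each $e_\nu$ is the limit of its Taylor polynomials in every norm $\|\cdot\|_a$.
A continuous functional which annihilates $\lambda\mathcal P$ therefore annihilates $\lambda E(\,\cdot-y,\lambda)$ for large $y$,
and by analyticity for $y=p$. The Hahn--Banach theorem gives (i).

(ii) For $z\in X_i$ let $k_z=\lceil8N\log(4s_i)/\log(1/\rho_i)\rceil$, and put
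$$
\Pi(x)=\prod_z\Big(\frac{x-z}{p-z}\Big)^{k_z},\qquad H=\frac{1-\Pi}{x-p}.
$$
By (A.2), $\deg\Pi\le N+8N\sum_i\eta_i\log(4s_i)\le2N$. Each quotient in $\Pi$ has modulus at most $2+|x|$,
which gives the bound on $|x|=r$. For $|x-z|\le3\rho_i$ we get
$$
|\Pi|\le(3\rho_i)^{k_z}(4s_i)^{2N}\le\rho_i^{k_z/2}(4s_i)^{2N}\le(4s_i)^{-2N}\le8^{-2N}.
$$
Since $H-G=-\Pi G$, Cauchy's estimate completes the proof.
\end{proof}

\noindent{\bf 4.4. Construction of the domains.}

We treat the cases $S=2$ and $S=4$ together. Put $s_{l+1}=Qs_l$ for even $l$ and $s_{l+1}=Ls_l$ for odd $l$,
and let $\delta_l=2^{-l}\psi(2s_{l+1})$. Choose points $p_l$, $l$ odd, so that each point of a countable dense subset of the
unit disc occurs infinitely often. Let $G_l$ be the function of Lemma \ref{runge}(i) if $S=2$, and that of
Lemma \ref{runge}(ii) if $S=4$, with $p=p_l$.

We construct $X_l$, $\rho_l$ and potentials
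$$
U_l(x,\lambda)=\sum_{i\le l}\sum_{z\in X_i}a_zE(x-z,\lambda).
$$
If $S=2$, the $a_z$ are numbers and $\lambda$ is set equal to $0$ in $U_l$.
If $S=4$, the $a_z$ are holomorphic for $\lambda\ne0$ and all their norms $\|\cdot\|_a$ are finite.
Besides (A.1) and (A.2) we shall obtain, for $l\ge1$:

(a) $\|U_l-U_{l-1}\|_1\le\delta_l$ when $|x|\le2s_l$ and ${\rm dist}(x,X_l)\ge\rho_l$;

(b) $\|U_l\|_1\le\delta_l$ when $2s_l\le|x|\le2s_{l+1}$;

(c) for odd $l$ there is $\Phi_l$ with $q(\Phi_l-G_l)\le C2^{-l}$, where $\Phi_l\in\mathcal P$ if $S=2$,
and $\Phi_l$ is a harmonic polynomial if $S=4$.

Let $l$ be odd. Suppose that the steps before $l$ are complete, that $\eta_l$ has been fixed, and that
\begin{equation}\label{ind}
C_l\sup_{W_l}\big(\|U_{l-1}\|_{1/2}+\|\nabla U_{l-1}\|_{1/2}\big)\le\delta_l\eta_l .
\end{equation}
Here $C_l$ is a constant, specified below, which depends only on $s_l$. To start, take $\eta_1=\exp(-s_1^4)$ and
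$U_0=a_*E(x-2,\lambda)$ with a small constant $a_*>0$. The radius $\rho_0$ may then be taken as small as we wish.

We call $\eta_i$ {\it admissible} if it satisfies (A.2) and if \eqref{ql} guarantees $q_i(\Phi_j-G_j)\le2^{-i}$ for all odd $j\le i-3$.
For this we take the supremum in \eqref{ql} over $s_i/4\le|x|\le2s_i$, so that admissibility is just an upper bound
determined by earlier choices. We now fix an admissible $\eta_{l+1}$, so small that also $q_{l+1}(G_l)\le2^{-l}$ is guaranteed.
In each step, $\rho_i$ is defined by $\log(1/\rho_i)=\#X_i/\eta_i$. Then (A.1) holds once $\#X_i$ is large,
because the points chosen below are separated by at least a constant times $1/\#X_i$.

\medskip\noindent{\it Step $l$: a lattice.}
Let $\omega$ be smooth, equal to $1$ near $|x|\le s_l/2$ and to $0$ near $|x|\ge s_l$.
Put $F=2\nabla\omega\cdot\nabla U_{l-1}+U_{l-1}\triangle\omega$. As $\omega U_{l-1}$ has compact support,
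$$
\omega U_{l-1}=U_{l-1}+E*F .
$$
Take $X_l=h\mathbb Z^2\cap W_l$ and $a_z=h^2F(z)$, with $h$ small.

In $U_l-U_{l-1}$, the point of $X_l$ nearest to $x$ contributes a factor $h^2\log(1/\rho_l)\le C/\eta_l$.
The other points give a bounded Riemann sum of a logarithm. So the norm in (a) is at most $\eta_l^{-1}$ times the left side of
\eqref{ind}, for a suitable $C_l$, and (a) holds for all small $h$.

For $|x|\ge2s_l$, $U_l$ is the error in a Riemann sum for $E*F$, whose integrand is smooth and compactly supported.
By Poisson's summation formula,
\begin{equation}\label{small}
|U_l|+|\nabla U_l|=O(h^j)\quad\text{on }2s_l\le|x|\le2s_{l+1},\ \text{ for every }j.
\end{equation}
So (b) holds for small $h$. Note also that $\sum_{i\le l}\sum_{z\in X_i}\|a_z\|_a$ is bounded independently of $h$.

\medskip\noindent{\it Step $l+1$: a layer.}
Let $r=s_{l+1}$ and $X_{l+1}=rX(M)$, with $\ZZ=\ZZ_S$. The parameters are chosen in a different order in the two cases.

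If $S=2$, we first fix a small $h$. Next we fix $H$ from Lemma \ref{runge}(i) with error at most $2^{-l}$. Then we let $M\to\infty$.

If $S=4$, we take $N$ and $H$ from Lemma \ref{runge}(ii), put $M=N^2$ and let $h\to0$. Thus $M$ is comparable to $h^{-4}$,
and $H$ satisfies the hypothesis of Proposition \ref{P4}(ii).

For a solution $\varphi$ of $(\triangle+\lambda)\varphi=0$ near $|x|\le R$, $R>r$, Green's formula gives
$$
\sum_{i\le l}\sum_{z\in X_i}a_z\varphi^\natural(z)=\sum_{|m|\le\ep M}\big(A_mf_m(r)+B_mf_m'(r)\big).
$$
For $S=4$ we apply it on $|x|=r$. Then $A_m$ and $B_m$ are constant multiples of Fourier coefficients of
$\partial_rU_l$ and $U_l$, and so they are $O(h^j)$ by \eqref{small}. For $S=2$ we have $\lambda=0$, and we apply it on $|x|=r/2$
to the functions $(|x|/r)^{|m|}e^{im\arg x}$. This gives $B_m=0$ and $|A_m|\le Ch(1+|m|)2^{-|m|}$. For $z\in X_{l+1}$ define
$$
a_z=-\sum_{|m|\le\ep M}(A_m\alpha_{m,z}+B_m\beta_{m,z}),
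$$
with the weights of Proposition \ref{P2}(i) or \ref{P4}(i). These weights do not depend on $R$.

If $S=2$, then $|a_z|\le Ch/M$. Since $\log(1/\rho_{l+1})=4M/\eta_{l+1}$, the norm in (a) is at most $Ch/\eta_{l+1}$,
uniformly in $M$. If $S=4$, then $a_z=O(M^4h^j)$ for every $j$. In both cases (a) holds at step $l+1$ for small $h$.

By the two propositions and \eqref{tail},
$$
\sum_{i\le l+1}\sum_{z\in X_i}a_z\varphi(z)=O\big((r/R)^{(S+0.8)M}+Q^{-5M}\big)
$$
whenever $\sup_{|y|\le R}|\varphi(y)|=O(1)$. We use this for $\varphi(y)=E(x-y,\lambda)$ and its $x$-derivatives.
The choice $R=3r/2$ gives (b) at step $l+1$ for large $M$. The choice $R=Qr/3$ gives
$$
|U_{l+1}|+|\nabla U_{l+1}|=O\big((3/Q)^{(S+0.8)M}\big)\quad\text{on }W_{l+2}.
$$
Now set
$$
\eta_{l+2}=(4Q)^{-SM}.
$$
Because $(3/Q)^{S+0.8}<(4Q)^{-S}$, condition \eqref{ind} holds at $l+2$ for large $M$. Also $\eta_{l+2}$ is admissible for large $M$.

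It remains to check (c). Let $\Phi_l$ be the function associated with $H$ in Proposition \ref{P2}(ii) or \ref{P4}(ii).
We estimate $q_i(\Phi_l-G_l)$ in four ranges.

$\bullet$ For $i\le l$, use \eqref{test} with $\sigma=2/L$. Then $\sum_{i\le l}q_i(\Phi_l-H)\to0$, while
$\sum_{i\le l}q_i(H-G_l)\le2^{-l}$ by Lemma \ref{runge}.

$\bullet$ For $i=l+1$, we have $\Phi_l=O(e^{-M})$ on $X_{l+1}$ and $\rho_{l+1}\le e^{-M}$.
By \eqref{test} with $\sigma=1+2\rho_{l+1}/r$, the gradient of $\Phi_l$ is $O(e^{o(M)})$ on the holes.
So $q_{l+1}(\Phi_l)\to0$. Recall that $q_{l+1}(G_l)\le2^{-l}$.

$\bullet$ For $i=l+2$, \eqref{ql} and \eqref{test} give the bound $e^{o(M)}(2Q)^{SM}(4Q)^{-SM}$, which tends to $0$.
This bound does not depend on the later choice of $X_{l+2}$.

$\bullet$ For $i\ge l+3$ the bound is $2^{-i}$, by admissibility.

\noindent
Taking $M$ large, we obtain (c) and close the induction.

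By (a), $U=\lim U_l$ exists locally uniformly in $\Omega$ for the norm $\|\cdot\|_1$. By (a) and (b),
\begin{equation}\label{U}
\|U-U_0\|_1\le1\ \ (|x|\le2s_1),\qquad
\|U\|_1\le\sum_{i\ge l}\delta_i\le\psi(|x|)\ \ (2s_l\le|x|\le2s_{l+1},\ l\ge1).
\end{equation}

\medskip\noindent{\bf 4.5. Proof of Theorem 2.2.}

Take $S=2$. The function $w={\rm Re}\,U$ is harmonic, and \eqref{U} gives $|w|\le C\psi(|x|)$.
If $\rho_0$ was chosen small, then $U_0=(a_*/2\pi)\log|x-2|$ dominates near the first hole. Hence $w\not\equiv0$.

Let $u$ be a bounded solution of \eqref{heat}. Its extension by zero to $t\ge T$ is a weak solution, and hence a smooth one.
Let $\chi\in C_0^\infty(]0,\infty[)$ be of Gevrey order $5/4$, and put $\tilde u(x,t)=\int u(x,t+s)\chi(s)\,ds$.
Then $\tilde u$ satisfies \eqref{gev}. Theorem \ref{T1} and (c) give
$$
|\partial_t\tilde u(p_l,t)|=|J_{G_l}(t)|=|J_{G_l-\Phi_l}(t)|\le C2^{-l}.
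$$
By the choice of the points $p_l$, we have $\partial_t\tilde u=0$ in the unit disc. As $\tilde u=0$ for $t\ge T$,
$\tilde u$ vanishes in the unit disc for all $t$. Analyticity in $x$ gives $\tilde u=0$ in $\Omega$.
Since $\chi$ can run through an approximate identity, $u=0$.

\medskip\noindent{\bf 4.6. Proof of Theorem 2.3.}

Take $S=4$ and fix a nonzero $\chi\in C_0^\infty(]0,T[)$ of Gevrey order $5/4$.
Write $U=\sum_{k\in\mathbb Z}U^{(k)}(x)\lambda^k$ and define
$$
u(x,t)=\sum_{k\in\mathbb Z}U^{(k)}(x)(-\partial_t)^k\chi(t),\qquad0\le t\le T,
$$
where $(-\partial_t)^{-1}$ means integration from $t$ to $T$. For $k>0$ we have
$|(-\partial_t)^{-k}\chi|\le T^k\sup|\chi|/k!$. Together with \eqref{cauchy} this gives
$|u(x,t)|\le C_\chi\|U(x)\|_1$, with locally uniform convergence.
The relations $\triangle U^{(k)}=-U^{(k-1)}$ show that $u_t=\triangle u$, and every term vanishes at $t=T$.

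By \eqref{U}, $|u|\le C\psi(|x|)$. Near the first hole,
$u$ differs from $(a_*/2\pi)\chi(t)\log|x-2|$ by an amount which is bounded independently of $\rho_0$.
Hence $u\not\equiv0$ if $\rho_0$ was chosen small. This proves (i).

Let $w$ be harmonic and $O(|x|^{-j})$ for every $j$. Then $w$ is bounded on the union of the annuli of Lemma \ref{hole},
and $w,\nabla w$ decay faster than every power on the circles $|x|=2s_i$. Green's formula gives
$$
[w,\Phi_l]=0,\qquad[w,G_l]=-4\pi\,\partial w(p_l),\qquad\partial=\tfrac12(\partial_{x_1}-i\partial_{x_2}).
$$
Lemma \ref{hole} and (c) yield $|\partial w(p_l)|\le C2^{-l}$. The same applies to $\overline w$.
So $w$ is constant in the unit disc, hence in $\Omega$, and the constant is $0$. This proves (ii).

Finally let $n\ge3$, and write points as $(x,y)\in\Omega\times\R^{n-2}$. The function $u$, taken independent of $y$, solves \eqref{heat}.
Let $w$ be harmonic and exponentially decaying, and put $w_\alpha(x)=\int w(x,y)y^\alpha dy$.
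Interior estimates justify the identity
$$
\triangle w_\alpha=-\int w\,\triangle_y(y^\alpha)\,dy .
$$
The right side involves only moments of lower order, and each $w_\alpha$ decays exponentially.
By induction on $|\alpha|$ and (ii), all $w_\alpha$ vanish. The Fourier transform of $w(x,\,\cdot\,)$ is real analytic,
and so $w=0$. The proof of Theorem \ref{T3} is complete.

\end{document}
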